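\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\FD}{F_{\mathrm{D}}}
\newcommand{\hD}{h_{\mathrm{D}}}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The quantified Wiener-Ikehara theorem]{A short proof of the general quantified Wiener-Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Debruyne's general quantified Wiener-Ikehara theorem. Testing against a power of the sinc function that vanishes at the origin yields a remainder estimate involving a single derivative of the boundary function. All seven types of boundary behavior in the theorem are covered by this estimate.
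\end{abstract}

\maketitle

\section{Introduction}

The Wiener-Ikehara theorem recovers the growth of a monotone function from the behavior of its Laplace transform at the edge of the half-plane of convergence. We recall a standard form.

\begin{theorem}\label{th:classical}
Let $A>0$ and let $\tau:[0,\infty)\to\R$ be non-decreasing. Assume that $\cL\{\tau;s\}=\int_0^\infty e^{-sx}\tau(x)\dd x$ converges for $\Re s>1$ and that $\cL\{\tau;s\}-A/(s-1)$ extends continuously to $\Re s\geq1$. Then $\tau(x)\sim Ae^x$ as $x\to\infty$.
\end{theorem}

This gives a quick route to the prime number theorem and has many other uses; see \cite[Ch.~III]{korevaar} and \cite{ptz}. A remainder term requires more information at the boundary. Remainders have been derived from analytic continuation \cite{aramaki}, smoothness \cite{nyman}, ultradifferentiability \cite{malliavin} and weak integral conditions \cite{revesz-roton,tenenbaum}. For the parallel theory of the Ingham-Karamata theorem, see \cite{chill-seifert,Deb-qik,stahn}.

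Debruyne \cite[Th.~2.1]{Deb-qwi} recently brought seven types of boundary behavior and a flexible Tauberian condition together in one theorem. His proof has two parts. First, two Tauberian lemmas bound the unknown function $S$ by its averages against test functions. Second, \cite[Lemma~3.3]{Deb-qwi} supplies test functions for which these averages are small. That lemma is imported from \cite[Sections 3 and 4]{Deb-qik}. There a sequence of cutoffs is constructed whose derivatives imitate those of an analytic function, and the averages are then estimated under each boundary hypothesis in turn.

We prove the whole theorem directly, replacing the second part by the following observation. If $g$ is the Fourier transform of $S$, then $i^ng^{(n)}$ is that of $u^nS(u)$. So if $R$ is band-limited, the integral of $S$ against $u^nR(u)$ is controlled by $\|R\|_{L^1}$ and $g^{(n)}$ alone. We need a function of this form that also peaks at the point $x$ where $S$ is to be estimated. Write $\sinc z=(\sin z)/z$. If $bx=j\pi$ for a positive integer $j$, the partial fraction expansion $\frac{x}{u(u-x)}=\frac1{u-x}-\frac1u$ gives
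\begin{equation}\label{eq:key}
\sinc(b(u-x))=\frac ux\,v(u),\qquad v(u):=\sinc(b(u-x))-(-1)^j\sinc(bu).
\end{equation}
Here $v$ is band-limited and nearly bounded by $1$, so the powers of $\sinc(b(u-x))$ do the job. No derivative of a test function has to be estimated, and there is no Leibniz expansion to sum. The boundary hypotheses enter only afterwards, as bounds for the integral of one derivative of $g$ or of its difference. In the classical setting the estimate reads as follows.

\begin{theorem}\label{th:sample}
In Theorem \ref{th:classical}, let $g(t)$ be the value of the extension at $1+it$. There is a constant $C$, depending only on $\tau$, such that
\[
|e^{-x}\tau(x)-A|\leq C\bigg\{\frac1\lambda+\frac1{x^n}\Big(1+\frac{32n}{\lambda x}\Big)^n\int_{-\lambda/2}^{\lambda/2}|g^{(n)}(t)|\dd t\bigg\}
\]
whenever $x,\lambda\geq1$, $0\leq n\leq\lambda x/32$ and $g\in C^n(\R)$.
\end{theorem}

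Several ingredients are borrowed. Lemma \ref{lem:taub} is a condensed form of \cite[Lemmas 3.1 and 3.2]{Deb-qwi}, arranged so that one kernel serves both of its parts. The two-step argument there is Debruyne's, and so is the use of a test function that changes sign at $x$ \cite[Lemma~3.1]{Deb-qik}; the first step goes back to \cite[Th.~3.1]{DV}. The product $P$ below is of the kind used by Ingham \cite{ingham}. Powers of $\sinc$ are Jackson kernels, and they are the Fourier transforms of the iterated convolutions in \cite[Section~1.3]{hormander} on which the cutoffs of \cite{Deb-qik} are based. The half-period shift and the Cauchy estimate that we use are standard. What is new here, as far as we know, is placing a zero of the kernel at the origin, and the resulting Theorem \ref{th:one}.

Section \ref{sec:statement} contains the hypotheses and the main theorem, Section \ref{sec:proof} its proof, and Section \ref{sec:cor} some consequences.

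We write $\N=\{0,1,2,\dots\}$, $0^0=1$, and $f_1\ll f_2$ for $|f_1|\leq Cf_2$. The exponents $p,q\in[1,\infty]$ are conjugate, $\chi_E$ is the indicator function of $E$, and
\[
[f]_R:=\int_{-R}^R|f(t)|\dd t.
\]

\section{Statement of the main theorem}\label{sec:statement}

\subsection{Preliminaries}

Put $\hat\varphi(u)=\int e^{-itu}\varphi(t)\dd t$. A function has \emph{spectrum in $[-r,r]$} if it is the Fourier transform of a finite complex measure on $[-r,r]$. Translation preserves this property, and the numbers $r$ add under multiplication. For example, $\sinc(bu)$ is the transform of the uniform probability measure on $[-b,b]$.

Let $\cK$ be the set of functions $K=\hat\varphi$, $\varphi\in C_c^\infty(\R)$, such that $K(u)\ll_{K,\gamma}\exp(-|u|^\gamma)$ for every $\gamma<1$. It is closed under translations, dilations, and multiplication by polynomials or by functions of bounded spectrum. Fourier inversion gives $|\varphi|\leq\|K\|_{L^1}$.

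We fix one element of $\cK$ for the whole paper. Let $a_j=c/(j\log^2j)$ for $j\geq2$, with $c$ chosen so that $\sum a_j=1/16$, and set
\[
P(y)=\prod_{j\geq2}\sinc^2(a_jy).
\]
Then $P\geq 0$ is the transform of a symmetric probability measure on $[-1/8,1/8]$. If $0<\gamma<1$ and $|y|$ is large, then $a_j|y|\geq e$ for $2\leq j\leq|y|^\gamma+2$, so $P(y)\leq\exp(-|y|^\gamma)$. In particular the measure has a smooth density, and $P\in\cK$.

Suppose that $\cL\{S;s\}$ converges for $\Re s>0$. A locally integrable function $g$ is its \emph{boundary function} if
\begin{equation}\label{eq:bv}
\lim_{\sigma\to0+}\int\cL\{S;\sigma+it\}\varphi(t)\dd t=\int g(t)\varphi(t)\dd t\qquad\text{whenever }\hat\varphi\in\cK.
\end{equation}
This holds if $g$ is the distributional or ultradistributional boundary value in the sense of \cite{Deb-qwi}.

When we integrate by parts or use Taylor's formula, we rely on the fact that a function which is differentiable everywhere on a compact interval, with integrable derivative, is absolutely continuous there \cite[Th.~7.21]{rudin}.

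\subsection{The hypotheses on the Laplace transform}

Let $N\in\N$ and $B,D,\delta_0>0$. Let $G,H$ be positive locally integrable functions, and let $\omega$ be positive and non-decreasing on $(0,\infty)$. Let $(M_n)_{n\in\N}$ satisfy $M_n\geq C_0L^nn^n$ for some $C_0,L>0$, and put
\[
M(r)=\sup_{n\in\N}\log\frac{r^n}{M_n},\qquad
\Omega_\delta(t)=\sup_{|u|\leq\delta}|g^{(N)}(t+u)-g^{(N)}(t)|.
\]
The seven classes of \cite{Deb-qwi} are defined by the conditions below. They are imposed for all $R>0$, $0<\delta\leq\delta_0$ and $n\in\N$, with absolute implicit constants. The function $g$ is $N$ times differentiable in the first four classes and smooth in the last three.
\begin{enumerate}[label=(H.\arabic*)]
\item $\mathcal T_{\mathrm{Dif}}$: $|g^{(j)}(0)|\leq D$ for $j<N$, and $\|g^{(N)}/G\|_{L^p}\ll1$.
\item $\mathcal T_{\mathrm{DifI}}$: $|g^{(j)}(0)|\leq D$ for $j<N$, and $[g^{(N)}]_R\ll G(R)$.
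\item $\mathcal T_{\mathrm{HC}}$: $|g^{(j)}(0)|\leq D$ for $j\leq N$, and $\|\Omega_\delta/G\|_{L^p}\ll\omega(\delta)$.
\item $\mathcal T_{\mathrm{HCI}}$: $|g^{(j)}(0)|\leq D$ for $j\leq N$, and $[\Omega_\delta]_R\ll G(R)\omega(\delta)$.
\item $\mathcal T_{\mathrm{SA}}$: there are functions $G_n$ with $\|g^{(n)}/G_n\|_{L^p}\ll B^nM_n$ and $\|G_n\chi_{(-R,R)}\|_{L^q}\leq G(R)^nH(R)$.
\item $\mathcal T_{\mathrm{SAI}}$: $[g^{(n)}]_R\ll B^nM_nG(R)^nH(R)$.
\item $\mathcal T_{\mathrm{An}}$: $g$ extends continuously to the region $|\Im z|\leq1/G(|\Re z|)$, analytically in its interior, with $|g(z)|\leq H(|z|)$. Here $G$ is continuous, $G(t)$ and $tH(t)$ are non-decreasing, and we put $\eta=1/G(0)$.
\end{enumerate}
We write $\mathcal T_*$ for any one of these classes. We set $G^*(\lambda)=\|G\chi_{(-\lambda,\lambda)}\|_{L^q}$ in (H.1) and (H.3), and $G^*(\lambda)=G(\lambda)$ in (H.2) and (H.4).

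\subsection{The Tauberian condition}

Let $F,\FD,h,\hD:\R\to(0,\infty)$, let $k:[0,\infty)\to[1,\infty)$ be measurable, and let $X,C_1,\dots,C_8>0$ and $0\leq\alpha<1$. Given $S:\R\to\R$, put $T=S+F$. As in \cite{Deb-qwi}, $S$ satisfies the \emph{Tauberian condition} if the following hold for all $x\geq X$.
\begin{enumerate}[label=(T.\arabic*)]
\item $S=0$ on $(-\infty,0)$.
\item $hT$ is non-decreasing on $[X,\infty)$.
\item $hT\leq h(X)T(X)$ on $(-\infty,X]$.
\item $|h(x+y)-h(x)|/h(x+y)\leq C_1y\,e^{y^\alpha}\hD(x)/h(x)$ for $y>0$.
\item $F(x+y)|h(x+y)-h(x)|\leq C_2|y|e^{|y|^\alpha}F(x)\hD(x)$ for $y<0$.
\item $|F(x+y)-F(x)|\leq C_3|y|e^{|y|^\alpha}\FD(x)$ for $y\in\R$.
\item $|S|\leq C_4F$ on $(-\infty,X]$.
\item $h(X)|T(X)|\leq C_5$.
\item $h(x)F(x)\geq C_6$.
\item $h(x+y)\leq C_7h(x)k(y)$ for $y\geq0$.
\item $\FD(x)\leq C_8F(x)$.
\end{enumerate}
We abbreviate
\[
\Theta(x)=\frac{\hD(x)}{h(x)}F(x)+\FD(x).
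\]

\subsection{The main theorem}

The error functions attached to the classes are
\begin{align*}
E_{\mathrm{Dif}},\ E_{\mathrm{DifI}}&=C_{N,D}\,x^{-N}(1+G^*(\lambda)),\\
E_{\mathrm{HC}},\ E_{\mathrm{HCI}}&=C_{N,\omega,D,\delta_0}\,x^{-N}\omega(\pi/x)(1+G^*(\lambda)),\\
E_{\mathrm{SA}},\ E_{\mathrm{SAI}}&=C_{(M_n)}H(\lambda)\exp\Big(-M\Big(\frac{x}{BG(\lambda)+\kappa/\lambda}\Big)\Big),&&\kappa=32/L,\\
E_{\mathrm{An}}&=C\exp\Big(-\frac{x}{G(\lambda)+\kappa/\lambda}\Big)\Big\{\int_0^\lambda H(t)\dd t+\eta\sup_{t\leq5\eta}H(t)\Big\},&&\kappa=32,
\end{align*}
except that $E_{\mathrm{An}}=\infty$ for $\lambda<2\eta$. The constants in front depend only on their subscripts and are fixed in Lemma \ref{lem:classes}.

\begin{theorem}[Debruyne]\label{th:main}
Let $S$ satisfy the Tauberian condition. Assume that $\cL\{S;s\}$ converges for $\Re s>0$ and has a boundary function $g\in\mathcal T_*$. Then
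\begin{equation}\label{eq:first}
|S(x)|\ll E_*(x,1)+F(x),\qquad x\geq X.
\end{equation}
If $E_*(x,1)\ll F(x)$ for $x\geq X$, then also
\begin{equation}\label{eq:second}
|S(x)|\ll\inf_{\lambda\geq1}\Big\{E_*(x,\lambda)+\frac{\Theta(x)}\lambda\Big\},\qquad x\geq X,
\end{equation}
where for (H.3) and (H.4) the range in \eqref{eq:second} is $x\geq\max\{X,1,\pi/\delta_0\}$. The implicit constants depend only on $C_1,\dots,C_8$, $\alpha$, $k$ and, in \eqref{eq:second}, on the constant in $E_*(x,1)\ll F(x)$.
\end{theorem}

This contains \cite[Th.~2.1]{Deb-qwi}. The values of $\kappa$ there are $124/L$ and $675$, and $E_*$ is non-decreasing in $\kappa$. For (H.3) and (H.4) our range of $x$ is slightly larger. Some side conditions of \cite{Deb-qwi}, such as the logarithmic convexity of $M_n$ and $\omega(y)\gg y$, are not needed. On the dependence on $k$, see Remark \ref{rem:k}.

We first prove a version in which no classes appear. For $x>0$ and $\lambda\geq1$ put $\theta_n=x^{-n}\big(1+32n/(\lambda x)\big)^n$ and
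\begin{align*}
I_n&=\theta_n\,[g^{(n)}]_{\lambda/2}&&\text{for }32n\leq\lambda x,\\
J_n&=\theta_n\,[g^{(n)}(\cdot+\pi/x)-g^{(n)}]_{\lambda/2}&&\text{for }32(n+1)\leq\lambda x.
\end{align*}
Only those $n\in\N$ are admitted for which $g$ is $n$ times differentiable and $[g^{(n)}]_{\lambda/2}<\infty$. Let $\cE(x,\lambda)$ be the least of these finitely many numbers. Note that $I_0$ is always among them.

\begin{theorem}\label{th:one}
Theorem \ref{th:main} holds for an arbitrary boundary function $g$, and for all $x\geq X$, with $\cE$ in place of $E_*$.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section $S$ satisfies the Tauberian condition and $\cL\{S;s\}$ has the boundary function $g$. For $u\geq X$, conditions (T.2), (T.8) and (T.9) give $T(u)\geq-C_5/h(u)\geq-(C_5/C_6)F(u)$. Combining this with (T.7), and (T.6) with (T.11), we obtain
\begin{equation}\label{eq:lower}
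S\geq-CF\ \text{ on }\R,\qquad F(x+y)\leq CF(x)\rho(y)\quad(x\geq X,\ y\in\R),
\end{equation}
where $\rho(y)=(1+|y|)e^{|y|^\alpha}$ and $C$ depends only on the $C_j$.

Call a measurable function $V$ a \emph{window} if it is even, $0\leq V\leq P$, and $V\geq1/2$ on $[-1,1]$. The Tauberian condition reduces the problem to four averages.

\begin{lemma}\label{lem:taub}
Let $x\geq X$ and $\lambda\geq1$, and let $V$ be a window such that
\begin{equation}\label{eq:moments}
\Big|\int S(x+y/\lambda)\,y^\ell\,V(y)\dd y\Big|\leq\varepsilon,\qquad\ell=0,1,2,3,
\end{equation}
with absolutely convergent integrals.
\begin{enumerate}[label=$(\alph*)$]
\item If $\lambda=1$, then $|S(x)|\ll\varepsilon+F(x)$.
\item If $|S|\leq C'F$ on $\R$, then $|S(x)|\ll\varepsilon+\Theta(x)/\lambda$.
\end{enumerate}
The constants depend only on the $C_j$, $\alpha$, and on $k$ in $(a)$ and $C'$ in $(b)$.
\end{lemma}

\begin{proof}
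$(a)$ By \eqref{eq:lower} we may assume $S(x)>0$, and for a suitable constant $C$ the function $U(y)=S(x+y)+CF(x)\rho(y)$ is at least $\max\{0,T(x+y)\}$ for all $y$. For $y\geq0$, (T.2) and (T.10) give $S(x)\leq T(x)\leq C_7k(y)U(y)$. Hence
\[
\frac{S(x)}2\int_0^1\frac{\mathrm{d}y}{k(y)}\leq C_7\int_{-\infty}^\infty U(y)V(y)\dd y\ll\varepsilon+F(x).
\]

$(b)$ By (T.2) and (T.3),
\begin{align*}
T(x+y)-T(x)&\geq-\frac{h(x+y)-h(x)}{h(x+y)}\,T(x)&&(y>0),\\
T(x)-T(x+y)&\geq\frac{h(x+y)-h(x)}{h(x)}\,T(x+y)&&(y<0).
\end{align*}
Bound the right-hand sides using $|T|\ll F$, (T.4) and (T.5), and pass from $T$ to $S$ by (T.6). After replacing $y$ by $y/\lambda$, we get
\[
y\big(S(x+y/\lambda)-S(x)\big)\geq-C\,\frac{\Theta(x)}\lambda\,y^2e^{|y|^\alpha},\qquad y\in\R.
\]
Integrate this against $(1\pm y)^2V(y)$. Since $V$ is even and at most $P$, we find
\[
\pm2S(x)\int y^2V(y)\dd y\leq4\varepsilon+C\,\frac{\Theta(x)}\lambda\int(1+|y|)^2y^2e^{|y|^\alpha}P(y)\dd y.
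\]
The integral on the left is at least $1/3$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{lem:window}
For all $x>0$ and $\lambda\geq1$ there is a window satisfying \eqref{eq:moments} with $\varepsilon\ll\cE(x,\lambda)$. The implicit constant is absolute.
\end{lemma}

\begin{proof}
We first check that if $K=\hat\varphi\in\cK$ and $K\geq0$, then $SK\in L^1$ and
\begin{equation}\label{eq:parseval}
\int S(u)K(u)\dd u=\int g(t)\varphi(t)\dd t.
\end{equation}
By \eqref{eq:lower}, the negative part of $S$ is $O_S(\rho)$. Thus $\cL\{S;s\}$ converges absolutely for $\Re s>0$, and Fubini's theorem gives
\[
\int S(u)e^{-\sigma u}K(u)\dd u=\int\cL\{S;\sigma+it\}\varphi(t)\dd t,\qquad\sigma>0.
\]
Let $\sigma\to0+$. On the right use \eqref{eq:bv}. On the left use dominated convergence for the negative part of $S$ and monotone convergence for the positive part. This proves the claim.

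Since $4y^\ell=(y^\ell+1)^2-(y^\ell-1)^2$, it suffices to bound the integral in \eqref{eq:moments} by $O_f(\cE)$ when $y^\ell$ is replaced by a polynomial $f\geq0$. We shall take $V(y)=P(y)W(x+y/\lambda)$, with a weight $W$ independent of $f$. The integral is then $\int SWQ$, where
\[
Q(u)=\lambda\,(fP)(\lambda(u-x)).
\]
The function $Q\in\cK$ is non-negative, has spectrum in $[-\lambda/8,\lambda/8]$, and satisfies $\|Q\|_{L^1}\ll_f1$.

If $\cE=I_0$, take $W=1$. Then \eqref{eq:parseval} gives $\int SQ\ll_f[g]_{\lambda/8}\leq I_0$. Also $P$ is a window, because the transform of a symmetric probability measure on $[-1/2,1/2]$ is at least $\cos(1/2)>1/2$ on $[-1,1]$.

Otherwise $\cE$ equals $I_n$ or $J_n$ for some $n$ with $m:=\max\{n,1\}\leq\lambda x/32$. Put $\delta=\pi/x$, so that $\delta\leq\lambda/(8m)$. Let $b$ be the largest integer multiple of $\delta$ not exceeding $\lambda/(8m)$. Then $b\geq\lambda/(16m)$. Take
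\[
W(u)=\sin^2(\delta u/2)\,\sinc^{2m}(b(u-x)).
\]
Then $V(y)=P(y)\cos^2(\delta y/(2\lambda))\sinc^{2m}(by/\lambda)$ lies between $0$ and $P(y)$. It is the transform of a symmetric probability measure on $[-1/2,1/2]$, as $1/8+\delta/\lambda+2mb/\lambda\leq1/2$. So $V$ is a window.

Because $bx$ is a multiple of $\pi$, identity \eqref{eq:key} applies. The function $v$ there has spectrum in $[-b,b]$. One of $|u|$ and $|u-x|$ is at least $x/2$, so
\[
|v(u)|\leq1+\frac2{bx}\leq1+\frac{32m}{\lambda x}.
\]
Applying \eqref{eq:key} to $n$ of the $2m$ factors, we obtain
\[
W(u)Q(u)=u^n\sin^2(\delta u/2)R(u),\qquad R(u)=x^{-n}v(u)^n\sinc^{2m-n}(b(u-x))\,Q(u).
\]
Here $R=\hat\psi\in\cK$, where $\psi$ is supported in $[-3\lambda/8,3\lambda/8]$ and $|\psi|\leq\|R\|_{L^1}\ll_f\theta_n$. It follows that $WQ$ is the Fourier transform of
\[
\tfrac14(-i)^n\big(2\psi^{(n)}(t)-\psi^{(n)}(t+\delta)-\psi^{(n)}(t-\delta)\big).
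\]
By \eqref{eq:parseval} and $n$ integrations by parts,
\[
\int SWQ=\frac{i^n}4\int_{-3\lambda/8}^{3\lambda/8}\big(2g^{(n)}(t)-g^{(n)}(t+\delta)-g^{(n)}(t-\delta)\big)\psi(t)\dd t.
\]
Since $\delta\leq\lambda/8$, the right-hand side is both $O_f(I_n)$ and $O_f(J_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Lemmas \ref{lem:window} and \ref{lem:taub}$(a)$ give $|S(x)|\ll\cE(x,1)+F(x)$ for $x\geq X$. If $\cE(x,1)\ll F(x)$ there, then $|S|\ll F$ on all of $\R$ by (T.7). Lemmas \ref{lem:window} and \ref{lem:taub}$(b)$ now give $|S(x)|\ll\cE(x,\lambda)+\Theta(x)/\lambda$ for every $\lambda\geq1$.
\end{proof}

Theorem \ref{th:main} follows from Theorem \ref{th:one} and the next lemma, which concerns $g$ only.

\begin{lemma}\label{lem:classes}
The constants in $E_*$ can be chosen so that $\cE(x,\lambda)\leq E_*(x,\lambda)$ for all $g\in\mathcal T_*$, $x>0$ and $\lambda\geq1$, provided in cases (H.3) and (H.4) that $\lambda=1$ or $x\geq\max\{1,\pi/\delta_0\}$.
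\end{lemma}

\begin{proof}
We may assume $E_*(x,\lambda)<\infty$. Implicit constants may depend on the subscripts of the constant in $E_*$. By H\"older's inequality, (H.1), (H.3) and (H.5) imply the bounds of (H.2), (H.4) and (H.6) at $R=\lambda$, with $G^*$ in place of $G$ in the first two. This leaves four cases.

\smallskip
\emph{Cases (H.1), (H.2).} If $\lambda x\geq32N$, then $I_N\leq2^Nx^{-N}[g^{(N)}]_\lambda\ll x^{-N}G^*(\lambda)$. Otherwise $\lambda^N\ll x^{-N}$, and it suffices to note that Taylor's formula gives
\begin{equation}\label{eq:taylor}
I_0\ll_N\lambda^N\big(D+[g^{(N)}]_\lambda\big).
\end{equation}

\smallskip
\emph{Cases (H.3), (H.4).} Let $d=\min\{\delta_0,1\}$ and cut $[-\lambda,\lambda]$ into intervals of length between $d/2$ and $d$. The oscillation of $g^{(N)}$ on such an interval is at most $2\Omega_d(t)$ for every $t$ in it. Averaging over $t$ and summing, we get
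\[
|g^{(N)}|\leq D+\frac4d\,[\Omega_d]_\lambda\ll1+G^*(\lambda)\quad\text{on }[-\lambda,\lambda].
\]
Put $\Lambda=\max\{32(N+1),\pi/\delta_0\}$. If $\lambda x\geq\Lambda$, the proviso gives $\pi/x\leq\delta_0$, and so $J_N\ll x^{-N}\omega(\pi/x)G^*(\lambda)$. If $\lambda x<\Lambda$, the proviso gives $\lambda\leq\Lambda$. Then \eqref{eq:taylor} yields $I_0\ll x^{-N}(1+G^*(\lambda))$, which is enough because $\omega(\pi/x)\geq\omega(\pi/\Lambda)>0$.

\smallskip
\emph{Cases (H.5), (H.6).} For any $A,\kappa>0$ put $r=x/(A+\kappa/\lambda)$. If $32n\leq\kappa r$, then $32n\leq\lambda x$ and $32nA/x\leq\kappa$. Thus $\theta_n\leq(Ar)^{-n}$, and
\begin{equation}\label{eq:r}
\cE(x,\lambda)\leq(Ar)^{-n}[g^{(n)}]_{\lambda/2}\qquad\text{for }32n\leq\kappa r.
\end{equation}
With $A=BG(\lambda)$ and $\kappa=32/L$ this gives $\cE\ll H(\lambda)M_nr^{-n}$ for $n\leq r/L$. For $n>r/L$ we have $M_nr^{-n}\geq C_0$, so the same bound follows from the case $n=0$. Finally, $\inf_nM_nr^{-n}=e^{-M(r)}$.

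\smallskip
\emph{Case (H.7).} Suppose that the square $\Sigma$ with center $t$ and sides of length $2d$ parallel to the axes lies in the region. Cauchy's formula on $\partial\Sigma$ gives
\begin{equation}\label{eq:cauchy}
|g^{(n)}(t)|\leq\frac{2\,n!}{\pi d^n}\,\max_{\partial\Sigma}|g|\int_{-1}^1\frac{\mathrm{d}w}{(1+w^2)^{(n+1)/2}}\ll\Big(\frac n{ed}\Big)^n\max_{\partial\Sigma}|g|.
\end{equation}
Indeed, $1+w^2\geq e^{w^2/2}$ on $[-1,1]$, so the integral is $O(1/\sqrt{n+1})$, while $n!\ll\sqrt{n+1}\,(n/e)^n$.

For $|t|\leq\lambda/2$ we may take $d=1/G(\lambda)$, since $d\leq\eta\leq\lambda/2$. Let $z\in\Sigma$, so that $|z-t|\leq3\eta/2$. If $|t|\leq3\eta$, then $|z|\leq5\eta$. If $|t|\geq3\eta$, then $|t|/2\leq|z|\leq2|t|$, and so $H(|z|)\leq4H(2|t|)$ by the monotonicity of $tH(t)$. Integrating \eqref{eq:cauchy}, we find
\[
[g^{(n)}]_{\lambda/2}\ll\Big(\frac ne\Big)^nG(\lambda)^n\Big\{\int_0^\lambda H(t)\dd t+\eta\sup_{t\leq5\eta}H(t)\Big\}.
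\]
Now apply \eqref{eq:r} with $A=G(\lambda)$, $\kappa=32$ and $n=\lfloor r\rfloor$, for which $(n/(er))^n\leq e^{1-r}$.
\end{proof}

\begin{remark}\label{rem:k}
The function $k$ is not listed among the dependencies in the statement of \cite[Th.~2.1]{Deb-qwi}, but it enters the proof there through the constant $C_9$ of \cite[Lemma~3.1]{Deb-qwi}. In our proof it enters only through $\int_0^1\mathrm{d}y/k(y)$. Some such dependence is necessary. For $\beta\geq1$ take $S(u)=\beta e^{-\beta(u-1)}\chi_{[1,\infty)}(u)$, $F=\FD=1$, $h(u)=e^{\beta(u-1/2)}$, $\hD=\beta h$ and $k(u)=e^{\beta u}$. The Tauberian condition holds with $X=1/2$, $\alpha=0$ and all $C_j=1$. The boundary function $g(t)=\beta e^{-it}/(\beta+it)$ satisfies (H.2) with $N=D=1$ and $G(R)=4R$. Yet $S(1)=\beta$ is unbounded in $\beta$.
\end{remark}

\section{Corollaries}\label{sec:cor}

We first deduce the two results stated in the Introduction.

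\begin{proof}[Proof of Theorems \ref{th:classical} and \ref{th:sample}]
Let $S(x)=e^{-x}\tau(x)-A$ for $x\geq0$ and $S(x)=0$ for $x<0$, so that $\cL\{S;s\}$ has the boundary function $g$. Take $X=1$, $\alpha=0$ and $h=\hD=k=\exp$. Let $F=\FD$ be a constant $F_0\geq A$ so large that $\tau(1)+(F_0-A)e\geq F_0$. Then $h(x)T(x)$ equals $\tau(x)+(F_0-A)e^x$ for $x\geq0$ and is at most $F_0$ for $x<0$. This gives (T.2) and (T.3), and the other conditions are immediate.

Since $\cE(x,1)\leq[g]_{1/2}\ll_\tau F_0$, Theorem \ref{th:one} gives $|S(x)|\ll_\tau\cE(x,\lambda)+1/\lambda$ for $x,\lambda\geq 1$. The bound $\cE\leq I_n$ proves Theorem \ref{th:sample}. For fixed $\lambda$ we have $J_0\to0$ as $x\to\infty$, so $\limsup_{x\to\infty}|S(x)|\ll_\tau1/\lambda$. Letting $\lambda\to\infty$ proves Theorem \ref{th:classical}.
\end{proof}

The refinement of the analytic case given after \cite[Th.~2.1]{Deb-qwi} also follows. It is stated there with $1350$ in place of $256$.

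\begin{corollary}
Let $g\in\mathcal T_{\mathrm{An}}$, and let $G(t)/\log^\gamma t$ be eventually non-decreasing for some $\gamma>0$. Then, for $\lambda\geq2\eta$, one may replace $E_{\mathrm{An}}(x,\lambda)$ in \eqref{eq:second} by
\[
E_{\mathrm{AnA}}(x,\lambda)=C_{G,H,S,\gamma}\,\lambda H(\lambda)\inf_{n\in\N}\Big(\frac{n(G(\lambda)+256/\lambda)}{ex}\Big)^n\Big(1+\frac{\log\lambda}{\gamma n+1}\Big).
\]
\end{corollary}

\begin{proof}
It suffices to show that $\cE\leq E_{\mathrm{AnA}}$. Let the monotonicity hold on $[t_0,\infty)$, where $t_0\geq\max\{6\eta,e\}$, and let $|t|\leq\lambda/2$. If $|t|\leq t_0/2$, use \eqref{eq:cauchy} with $d=1/G(\lambda)$ and the boundedness of $g$ on compact parts of the region. Otherwise use it with $d=1/G(2|t|)$ and $\max_{\partial\Sigma}|g|\leq4H(2|t|)$. For $t_0\leq w\leq\lambda$ we have
\[
G(w)^nH(w)\leq G(\lambda)^n\lambda H(\lambda)\,\frac1w\Big(\frac{\log w}{\log\lambda}\Big)^{\gamma n}.
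\]
Integrating, and using $\lambda H(\lambda)\geq H(1)$, we get
\[
[g^{(n)}]_{\lambda/2}\ll\Big(\frac ne\Big)^nG(\lambda)^n\lambda H(\lambda)\Big(1+\frac{\log\lambda}{\gamma n+1}\Big).
\]
By \eqref{eq:r} with $A=G(\lambda)$ and $\kappa=256$, the quotient $\cE/(\lambda H(\lambda))$ is bounded by a constant times the $n$th term of the infimum whenever $n\leq8r$. For $n>8r$ we have $(n/(er))^n\geq2^n\gg_\gamma\gamma n+1$, so the bound follows from the case $n=0$.
\end{proof}

\end{document}
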